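\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\Zp}{\mathcal Z}
\newcommand{\wb}{\mathsf b}
\newcommand{\wc}{\mathsf c}
\newcommand{\wk}{\mathsf k}

\title{Pipes at a Wall: Lattice Models for Grothendieck Polynomials\\ of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define biaxial double $(\beta,q)$-Grothendieck functions, indexed by two signed permutations, by applying divided difference operators to an explicit seed of Hall--Littlewood type. We prove that they are the partition functions of a finite solvable lattice model with a reflecting wall. Two wall parameters select the Cartan type $B$, $C$ or $D$, and removing the wall leaves the type $A$ model of Brubaker, Frechette, Hardt, Tibor and Weber. At $q=0$ we obtain the double Grothendieck polynomials of Kirillov and Naruse together with their duals. For general $q$ we obtain representatives of the motivic Segre classes of Schubert cells in orthogonal and symplectic flag varieties. A version with columns of arbitrary spin extends Kirillov's three-parameter polynomials to the same setting.
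\end{abstract}

\section{Introduction}

A lattice model is called solvable when its Boltzmann weights obey Yang--Baxter equations and, if it has a wall, a reflection equation. These equations turn into recursions for the partition function. When the recursions are those of a family of Schubert classes, the model supplies a state sum for the family. Brubaker, Frechette, Hardt, Tibor and Weber \cite{FP} carried this out for the flag variety of $\mathrm{GL}_n$. They defined biaxial double $(\beta,q)$-Grothendieck polynomials, indexed by two permutations, and proved that these are the partition functions of a colored model on a square. At $q=0$ their family contains both the double $\beta$-Grothendieck polynomials and their duals.

Several related models are now known. Buciumas and Scrimshaw \cite{BS} gave one based on bumpless pipe dreams. Knutson and Zinn-Justin \cite{KZJ} and Brubaker, Bump, Hardt and Spink \cite{BBHS} used such models for motivic Segre and Chern classes. Brubaker, Dasher et al.\ \cite{BDH} realized the three-parameter polynomials of Kirillov \cite{Kir} as partition functions. All of these results concern type $A$.

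In types $B$, $C$, $D$, Schubert polynomials were introduced by Billey and Haiman \cite{BH} and Fomin and Kirillov \cite{FK}. They were made equivariant in \cite{IMN} and extended to $K$-theory by Kirillov and Naruse \cite{KN}. The resulting polynomials involve a third alphabet $z_1,\dots,z_m$, to which the extra simple reflection adjoins a variable. That theory corresponds to $q=0$. For general $q$ the relevant classes are motivic Segre classes. Recursions for them are known in every type \cite{AMSS,MNS}, but we know of no earlier $q$-deformation of the polynomials of \cite{KN} that represents them. We construct one, and extend the main theorem of \cite{FP} to every classical type.

\begin{maintheorem}
For all signed permutations $v,w$ of $n$ letters and all $m\ge0$, the function $\G^{(m)}_{v,w}(x;y;z)$ of Definition~\ref{def} is the partition function of a finite solvable lattice model (Theorem~\ref{main}). Moreover:
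\begin{enumerate}
\item[(a)] For $m=0$ and $v,w\in S_n$, it is the biaxial polynomial of \cite{FP} divided by an explicit symmetric product (Theorem~\ref{main}).
\item[(b)] At $q=0$, in each of the types $B$, $C$, $D$, the family contains both the double Grothendieck polynomials of \cite{KN} and their duals (Theorem~\ref{qzero}).
\item[(c)] At $\beta=-1$, in each of these types, $\G_{1,w}$ represents the equivariant motivic Segre class of the opposite Schubert cell of $w$ (Theorem~\ref{segre}).
\item[(d)] For $v=1$, the $y$-columns may be given independent spin parameters. The partition functions are again obtained by divided differences from an explicit seed, and their $m=0$ members include the twisted Kirillov polynomials of \cite{BDH} (Theorem~\ref{spin}).
\end{enumerate}
\end{maintheorem}

Several ingredients are borrowed. The passage from Hecke algebras to the reflection equation goes back to Cherednik \cite{Ch}. Our wall weights are an instance of the Baxterization of Kulish and Mudrov \cite{KM} and Isaev and Ogievetsky \cite{IO}. The closest lattice models are the colored half-space model of He \cite{He} and the uncolored one of \cite{GGMW}, and at $q=0$ our states are related to the excited Young diagrams of \cite{KN}. Unlike the walls of \cite{He,GGMW}, ours never changes the uncolored label, and its generator satisfies a cubic relation. This choice is what allows the seed to be computed in closed form.

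We do not treat the exceptional root systems. We also do not obtain a finite model in the two alphabets $x,y$ alone; as in \cite{BH,IMN,KN}, a third alphabet is used.

Section~\ref{sec2} defines the functions and Section~\ref{sec3} the model. Section~\ref{sec4} proves solvability. Section~\ref{sec5} evaluates the partition function and specializes it at $q=0$. Sections~\ref{sec6} and~\ref{sec7} treat motivic Segre classes and higher spin.

\section{Grothendieck Functions of Classical Type}\label{sec2}

Let $\beta,q,\lambda,\mu$ be indeterminates. Put $t=q^2$, $t_0=\lambda\mu$, and $t_i=t$ for $i\ge1$. A capital letter denotes the multiplicative form of a variable: $X_i=1+\beta x_i$, and likewise for $Y_j$ and $Z_k$. Thus $x\oplus y=x+y+\beta xy$ corresponds to $XY$, and $\ominus x$ to $X^{-1}$. Define
\[
\wb(\zeta)=\frac{\zeta-1}{\beta(1-t\zeta)},\quad
\wc(\zeta)=\frac{1-t}{1-t\zeta},\quad
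\wk(Z)=\frac{Z^2-1}{\beta(1+\lambda Z)(1-\mu Z)},\quad
\omega(Z)=\frac{1-\mu/Z}{1-\mu Z}.
\]

Let $W_n$ be the group of signed permutations, written in one-line notation with $\bar\jmath=-j$. Right multiplication by $s_0$ negates the first entry, and right multiplication by $s_i$ exchanges entries $i$ and $i+1$. We have $ws_0<w$ exactly when $w(1)<0$, and $ws_i<w$ exactly when $w(i)>w(i+1)$. The longest element is $w_0=\bar1\bar2\cdots\bar n$. Let $\nu(w)$ be the number of negative entries of $w$.

Our operators act on sequences $f=(f^{(m)})_{m\ge0}$, where $f^{(m)}$ is a rational function of $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$ and $z=(z_1,\dots,z_m)$. For $1\le i<n$, let $s_i^x$ exchange $x_i$ and $x_{i+1}$. Following \cite{BH,IMN,KN}, set
\[
(s_0^xf)^{(m)}(x;y;z)=f^{(m+1)}(\ominus x_1,x_2,\dots,x_n;\,y;\,z_1,\dots,z_m,x_1).
\]
Define $s_i^y$ in the same way. With $\wb_0(x)=\wk(X_1)$ and $\wb_i(x)=\wb(X_{i+1}/X_i)$ for $i\geq1$, put
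\[
\pi_i=\frac{1}{\wb_i(x)}(s_i^x-1)-\beta,\qquad
\psi_i=\frac{1}{\wb_i(y)}(s_i^y-1)-\beta t_i\qquad(0\le i<n).
\]
For $i\ge1$ these are the operators $\pi_i^{(\beta,q)}$ and $\widetilde\pi_i^{-1}$ of \cite{FP}. Finally, for lists $P,Q$ of length at least $n$, let
\[
F(P;Q)=\prod_{i+j\le n}\wb(P_iQ_j)\prod_{i+j=n+1}\wc(P_iQ_j)=F(Q;P).
\]

\begin{definition}\label{def}
The \emph{biaxial double $(\beta,q)$-Grothendieck functions} $\G_{v,w}$, for $v,w\in W_n$, are defined as follows.
\begin{itemize}
\item Set $\G^{(m)}_{1,w_0}=0$ for $m<n$. For $m\ge n$ set
\begin{equation}\label{seedformula}
\G^{(m)}_{1,w_0}=\frac1{(m-n)!}\sum_{\tau\in S_m}\tau\Bigg[F(Z;X)F(Z;Y)\prod_{k\le n}\wk(Z_k)\prod_{l>n}\omega(Z_l)\prod_{\substack{k\le n\\ k<l\le m}}\frac{\wb(Z_kZ_l)}{\wb(Z_k/Z_l)}\Bigg],
\end{equation}
where $\tau$ permutes the variables $z$.
\item If $ws_i<w$, set $\G_{v,ws_i}=\pi_i\G_{v,w}$.
\item If $vs_i>v$, set $\G_{vs_i,w}=\psi_i\G_{v,w}$.
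\end{itemize}
\end{definition}

Theorem~\ref{main} will show that the result does not depend on the order of the steps, and that the substitutions in $s_0^x$ and $s_0^y$ never meet a pole.

The three Cartan types are the following specializations:
\[
\begin{array}{cccc}
\toprule
\text{type}&(\lambda,\mu)&t_0&\wk(Z)\\
\midrule
B&(1,q^2)&t&\wb(Z)\\
C&(q,q)&t&\wb(Z^2)\\
D&(1,1)&1&-1/\beta\\
\bottomrule
\end{array}
\]
In type $D$ we take $\nu(v)$, $\nu(w)$ and $m$ even, and we rescale $\G_{v,w}$ by $(-\beta)^{\nu(w)-\nu(v)}$. In type $C$ at $q=0$, formula \eqref{seedformula} is the factorial $GQ$-function of Ikeda and Naruse \cite{IN} for the partition $(2n-1,\dots,3,1)$, with parameters $x_1,y_1,x_2,y_2,\dots$.

\section{Constructing the Chromatic Model with a Wall}\label{sec3}

The lattice has rows $z_1,\dots,z_m,x_1,\dots,x_n$ from top to bottom, and columns $z_m,\dots,z_1,y_1,\dots,y_n$ from left to right. Row $z_k$ ends at a \emph{wall vertex}, where it turns downward and becomes column $z_k$; see Figure~\ref{fig}. Every other crossing is a \emph{bulk vertex}. Its parameter $\zeta$ is the product of the multiplicative variables of its row and its column.

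\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (3.7,3)--(1,3)--(1,-.7);
\draw (3.7,2)--(0,2)--(0,-.7);
\draw (3.7,1)--(-.7,1); \draw (3.7,0)--(-.7,0);
\draw (2,3.7)--(2,-.7); \draw (3,3.7)--(3,-.7);
\draw[dashed] (-.5,1.5)--(1.5,3.5);
\fill (1,3) circle (2.5pt); \fill (0,2) circle (2.5pt);
\node at (2,4) {$v(1)$}; \node at (3,4) {$v(2)$};
\node at (-1.3,1) {$w(1)$}; \node at (-1.3,0) {$w(2)$};
\foreach \i in {0,1,2,3}{\node at (4,\i) {$+$}; \node at (\i,-1) {$+$};}
\node at (4.8,3) {$z_1$}; \node at (4.8,2) {$z_2$};
\node at (4.8,1) {$x_1$}; \node at (4.8,0) {$x_2$};
\node at (0,-1.6) {$z_2$}; \node at (1,-1.6) {$z_1$};
\node at (2,-1.6) {$y_1$}; \node at (3,-1.6) {$y_2$};
\end{tikzpicture}
\caption{The lattice and its boundary conditions for $n=m=2$.}\label{fig}
\end{figure}

Edges carry labels from the ordered set $\bar n<\dots<\bar1<1<\dots<n<+$. Labels other than $+$ are called \emph{colors}. The top of column $y_j$ carries $v(j)$, the left end of row $x_i$ carries $w(i)$, and the right and bottom boundaries carry $+$. The nonzero weights are listed below, where $a<b$, $1\le j\le n$, $\wb=\wb(\zeta)$, and $\wk=\wk(Z)$ at the wall vertex of the variable $z$.
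\[
\begin{array}{cc@{\qquad\qquad}cc}
\toprule
(\text{top},\text{right})\to(\text{left},\text{bottom})&\text{bulk weight}&\text{right}\to\text{bottom}&\text{wall weight}\\
\midrule
(+,+)\to(+,+)&1&+\to+&\omega(Z)\\
(a,b)\to(b,a)&\wb&j\to\bar\jmath&\wk\\
(b,a)\to(a,b)&\beta^2t\,\wb&\bar\jmath\to j&\beta^2t_0\wk\\
(b,a)\to(b,a)&1+\beta\wb&\bar\jmath\to\bar\jmath&1+\beta\wk\\
(a,b)\to(a,b)&1+\beta t\,\wb=\wc(\zeta)&j\to j&1+\beta t_0\wk\\
\bottomrule
\end{array}
\]
The bulk weights are those of \cite{FP} divided by $1-t\zeta$. A state consists of $n$ paths that move left and down, and a path can change the sign of its color only at the wall. The partition function $\Zp_{v,w}(x;y;z)$ is the sum, over all states, of the product of the vertex weights. It becomes a polynomial when multiplied by $1-t\zeta$ for each bulk vertex and by $Z(1+\lambda Z)(1-\mu Z)$ for each wall vertex. We write $\Zp$ for the matrix $(\Zp_{v,w})$.

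\begin{example}
For $n=m=1$ we have $\Zp_{1,\bar1}=\wc(ZY)\wk(Z)\wc(ZX)$ and
\[
\Zp_{1,1}=\wc(ZY)\big(1+\beta t_0\wk(Z)\big)\wc(ZX)+\beta^2t\,\wb(ZY)\,\omega(Z)\,\wc(XY)\,\wb(XZ).
\]
\end{example}

\section{Solvability of the Lattice Model}\label{sec4}

A \emph{word} is a sequence of labels in which each of $1,\dots,n$ occurs exactly once up to sign. Let $M_N$ be the vector space with basis the words of length $N$. Operators act on the right. For $i\ge1$, let $u_i$ act on letters $i$ and $i+1$, and let $u_0$ act on the first letter, by
\[
\begin{aligned}
(a,b)u_i&=(b,a),&(b,a)u_i&=\beta(1-t)(b,a)+\beta^2t\,(a,b),&(+,+)u_i&=-\beta t\,(+,+),\\
(j)u_0&=(\bar\jmath),&(\bar\jmath)u_0&=\beta(1-t_0)(\bar\jmath)+\beta^2t_0\,(j),&(+)u_0&=0,
\end{aligned}
\]
where $a<b$ and $1\le j\le n$. The space $M_n$ is the right regular representation of the Hecke algebra of $W_n$ with relations $(u_i-\beta)(u_i+\beta t_i)=0$, the word $w$ being the standard basis element $u_w$. On every $M_N$, the $u_i$ with $i\ge1$ satisfy the same quadratic relation and the type $A$ braid relations \cite{Jim}.

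The bulk weights are the entries of $R_i(\zeta)=1+\wb(\zeta)(u_i+\beta t)$. The wall weights are the entries of the operator $K(Z)$ that equals $1+\wk(Z)(u_0+\beta t_0)$ on words beginning with a color, and equals $\omega(Z)$ on the other words.

\begin{lemma}\label{braid}
On $M_N$ we have $u_0u_1u_0u_1=u_1u_0u_1u_0$.
\end{lemma}

\begin{proof}
If the first two letters are colors, their eight signed arrangements span the regular representation of the Hecke algebra of $W_2$, where the relation holds. The remaining words span a subspace stable under $u_1$, so it suffices to show that $u_0u_1u_0$ kills them. A word beginning with $+$ is killed by $u_0$. A word beginning with a color followed by $+$ is sent by $u_0u_1$ to a combination of words beginning with $+$.
\end{proof}

\begin{theorem}\label{YBE}
We have $R_i(1)=1$, $R_i(\zeta)R_i(\zeta^{-1})=1$, $K(Z)K(Z^{-1})=1$, and
\begin{align*}
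R_i(\zeta)R_{i+1}(\zeta\eta)R_i(\eta)&=R_{i+1}(\eta)R_i(\zeta\eta)R_{i+1}(\zeta),\\
R_1(Z_1/Z_2)K(Z_1)R_1(Z_1Z_2)K(Z_2)&=K(Z_2)R_1(Z_1Z_2)K(Z_1)R_1(Z_1/Z_2).
\end{align*}
\end{theorem}

\begin{proof}
Put $\theta=\beta(1-t)$. Then $R_i(\zeta)$ is a scalar multiple of $\theta+(\zeta-1)u_i$, and the statements about the $R_i$ alone are the usual Baxterization of the Hecke algebra \cite{Jim}.

Let $A=-u_0/(\beta\lambda)$. It is diagonalizable with eigenvalues among $0,\mu,-1/\lambda$. On these eigenspaces $K(Z)$ acts by $\omega(Z)$, by $1$, and by $\frac{(Z+\lambda)(Z-\mu)}{(1+\lambda Z)(1-\mu Z)}$, respectively. Hence
\[
K(Z)=\omega(Z)\,(1-ZA)(1-A/Z)^{-1},
\]
which gives $K(Z)K(Z^{-1})=1$. The reflection equation is now a form of \cite[Proposition~1]{IO}. Since our $A$ is singular, we verify it directly.

Write $u=u_1$, $\hat R(\zeta)=\theta+(\zeta-1)u$ and $f=(1-Z_1A)(1-A/Z_1)^{-1}$. By Lemma~\ref{braid}, $uAu$ commutes with $A$, and so with $f$. Therefore $Aufu^{-1}=u^{-1}fuA$. As $u^{-1}$ is proportional to $u-\theta$, this reads
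\begin{equation}\label{comm}
A\,ufu-ufu\,A=\theta\,(Auf-fuA).
\end{equation}
The reflection equation is equivalent to the vanishing of
\[
(1-A/Z_2)\hat R(Z_1/Z_2)f\hat R(Z_1Z_2)(1-Z_2A)-(1-Z_2A)\hat R(Z_1Z_2)f\hat R(Z_1/Z_2)(1-A/Z_2).
\]
On expanding, the terms containing $ufu$ add up to $(Z_2-Z_2^{-1})(Z_1/Z_2-1)(Z_1Z_2-1)$ times the left side of \eqref{comm}. After substituting the right side, the whole expression becomes
\[
\theta(Z_2-Z_2^{-1})\big[(Z_1-A)fu(1-Z_1A)-(1-Z_1A)uf(Z_1-A)\big].
\]
This is zero because $(Z_1-A)f=f(Z_1-A)=Z_1(1-Z_1A)$.
\end{proof}

We will use the theorem in the following form. The group $W_N$ acts on lists $p=(p_1,\dots,p_N)$ by $(p\sigma)_i=p_{\sigma(i)}$, where $p_{\bar k}=p_k^{-1}$. Theorem~\ref{YBE}, together with the commutation of operators acting on different letters, matches the Coxeter relations of $W_N$. So there are well-defined operators $R_\sigma(p)$ on $M_N$ with
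\begin{equation}\label{cocycle}
R_{s_0}(p)=K(p_1),\qquad R_{s_i}(p)=R_i(p_{i+1}/p_i),\qquad R_{\sigma\sigma'}(p)=R_\sigma(p)R_{\sigma'}(p\sigma).
\end{equation}
The entries of our lists will be nonconstant Laurent monomials in the variables, so no denominator vanishes. Furthermore,
\begin{equation}\label{fix}
R_\tau(p)=1\quad\text{if $\tau$ is conjugate to $s_1$ and $p\tau=p$.}
\end{equation}
Indeed, if $\tau=\rho s_1\rho^{-1}$ then $s_1$ fixes $p\rho$, so $R_\tau(p)=R_\rho(p)R_1(1)R_{\rho^{-1}}(p\rho)=1$.

Now sweep a cut across the lattice, one vertex at a time, from the top and right boundaries to the left and bottom boundaries. The labels along the cut, read from northwest to southeast, form a word. If we start from the list $(Y_1^{-1},\dots,Y_n^{-1},Z_1,\dots,Z_m,X_1,\dots,X_n)$, then each vertex acts as some $R_{s_i}$ evaluated at the current list. Thus $\Zp_{v,w}$ is the entry from $(v,+,\dots,+)$ to $(w,+,\dots,+)$ of a single operator $R_\sigma(p)$.

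\section{Evaluating Partition Functions of the Model}\label{sec5}

\subsection{The Partition Function of the Model with a Wall}

Fix $v$. Consider the rectangle formed by the columns $y_1,\dots,y_n$ and $N$ rows with multiplicative variables $p=(p_1,\dots,p_N)$. Give it top boundary $v$, and right and bottom boundaries $+$. Let $\phi(p)\in M_N$ be the row vector of its partition functions, indexed by the word on the left boundary. It has three properties.
\begin{enumerate}
\item[(P1)] $\phi(p)R_\rho(p)=\phi(p\rho)$ for $\rho\in S_N$.
\item[(P2)] If $N>n$, then $\phi(p)_{(a,+)}=\phi(p_1,\dots,p_{N-1})_a$ for every word $a$ of length $N-1$.
\item[(P3)] If $v=1$, then $\phi(p)_{(n,\dots,1,+,\dots,+)}=F(p;Y)$.
\end{enumerate}
Property (P1) is the train argument: the Yang--Baxter equation carries $R_i$ to the right boundary, where it acts on $(+,+)$ by $1$. In (P2), every edge of the last row must carry $+$. In (P3), the color $n+1-i$ is forced to turn left in row $i$ and to cross the columns of all smaller colors, so there is one state, of weight $F(p;Y)$.

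\begin{proposition}\label{seed}
The partition function $\Zp_{1,w_0}$ equals $\G_{1,w_0}$.
\end{proposition}

\begin{proof}
Every color must change sign, so it must leave the $y$-columns along a $z$-row. In particular there are no states when $m<n$. Let $m\ge n$, let $\varpi\in S_m$ be the reversal, and let $\delta=-\varpi=\bar m\cdots\bar1\in W_m$. By (P2),
\[
\Zp_{1,w_0}=\phi(Z)\,R_\delta(Z)\,\chi(Z\delta).
\]
Here $R_\delta(Z)$ is the triangle formed by the $z$-rows and $z$-columns. The column vector $\chi(P)$ consists of the partition functions of the rectangle below that triangle, with rows $x_i$, column variables $P_j^{-1}$ and left boundary $w_0$, indexed by the word on top. It is supported on the rearrangements of the increasing word $a^-=(\bar n,\dots,\bar1,+,\dots,+)$. The train argument for columns and the proof of (P3) give
\begin{equation}\label{chi}
\chi(P)=R_\rho(P)\chi(P\rho)\quad(\rho\in S_m),\qquad \chi(P)_{a^-}=F(P^{-1};X),
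\end{equation}
where $P^{-1}$ is taken entrywise.

We first solve \eqref{chi}, by a triangular expansion of the kind familiar from the Bethe ansatz. Let $a^+$ be the reverse of $a^-$, and let $e$ be the basis column vector indexed by $a^+$. The vector $e_\sigma(P)=R_\sigma(P)e$ depends only on the coset $\sigma S_{m-n}$, where $S_{m-n}$ permutes the first $m-n$ positions.

Take $\sigma$ shortest in its coset. The word $a^+\sigma^{-1}$ has $\ell(\sigma)$ fewer inversions than $a^+$, and each factor $R_i$ adds at most one inversion. So the entry of $e_\sigma(P)$ at $a^+\sigma^{-1}$ is a product of weights $\wb$, and all its other nonzero entries lie at words with more inversions. Hence the $e_\sigma(P)$ form a basis for the column vectors supported on rearrangements of $a^-$, and we may write $\chi(P)=\sum_\sigma c_\sigma(P)e_\sigma(P)$ over cosets.

By \eqref{cocycle} and \eqref{chi}, $c_{\rho\sigma}(P)=c_\sigma(P\rho)$. Only $e_\varpi(P)$ has a nonzero entry at $a^-$, so
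\[
c_\varpi(P)=F(P^{-1};X)\prod_{k\le n,\ k<l}\wb(P_l/P_k)^{-1},\qquad
\chi(P)=\frac1{(m-n)!}\sum_{\rho\in S_m}c_\varpi(P\rho)\,R_{\rho\varpi}(P)\,e.
\]
Now put $P=Z\delta$ and $\rho=\varpi\tau$. Then $P\rho=(Z\tau)^{-1}$ and $\delta\rho\varpi=\tau\delta$. By \eqref{cocycle} and (P1),
\[
\Zp_{1,w_0}=\frac1{(m-n)!}\sum_{\tau\in S_m}\tau\big[c_\varpi(Z^{-1})\cdot\phi(Z)R_\delta(Z)e\big].
\]

It remains to compute $\phi(Z)R_\delta(Z)e$. No negative color enters the triangle, and $\bar n$ leaves it at the bottom of its rightmost column, $z_1$. Paths move only left and down. So the color $n$ enters along row $z_1$, changes sign at the wall, and runs straight down, with weight $\wk(Z_1)\prod_{l>1}\wb(Z_1Z_l)$. Delete this row and column and repeat. After $n$ steps the remaining triangle carries only $+$ and has weight $\prod_{l>n}\omega(Z_l)$. The word entering the triangle was forced to be $(n,\dots,1,+,\dots,+)$, so (P3) gives
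\[
\phi(Z)R_\delta(Z)e=F(Z;Y)\prod_{k\le n}\wk(Z_k)\prod_{l>n}\omega(Z_l)\prod_{k\le n,\ k<l}\wb(Z_kZ_l).
\]
This yields \eqref{seedformula}.
\end{proof}

For $\sigma\in W_N$, let $E(p,\sigma)\in M_n$ consist of the entries of $\phi(p)R_\sigma(p)$ at the words $(w,+,\dots,+)$ with $w\in W_n$. Cutting our lattice just left of column $y_1$ shows that row $v$ of $\Zp(x;y;z)$ is
\[
E\big((Z,X),\sigma_m\big),\qquad \sigma_m=(m+1,\dots,m+n,\bar m,\dots,\bar1)\in W_{m+n}.
\]

\begin{lemma}\label{normal}
Suppose that $\sigma(1),\dots,\sigma(n)$ are positive. Then $E(p,\sigma)$ is row $v$ of $\Zp(x;y;z)$, where $X_i=p_{\sigma(i)}$ and $Z$ lists, in any order, the $p_k$ for which $\bar k$ is an entry of $\sigma$. In particular, $\Zp$ is symmetric in $z$.
\end{lemma}

\begin{proof}
By (P1), $E(p\rho,\rho^{-1}\sigma)=E(p,\sigma)$ for $\rho\in S_N$. Also $E(p,\sigma s_i)=E(p,\sigma)$ for $i>n$, since $R_i$ is the identity on $(+,+)$. These two moves bring us to the case where $p$ begins with $(Z,X)$, in the chosen order, and $\sigma$ is $\sigma_m$ extended by fixed points. Property (P2) removes the fixed points.
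\end{proof}

\begin{lemma}\label{rec}
The following identities of operators on $M_n$ hold.
\begin{enumerate}
\item[(i)] $s_0^x\Zp=\Zp K(X_1)$, and $s_i^x\Zp=\Zp R_i(X_{i+1}/X_i)$ for $1\le i<n$.
\item[(ii)] $s_0^y\Zp=K(Y_1)\Zp$, and $s_i^y\Zp=R_i(Y_{i+1}/Y_i)\Zp$ for $1\le i<n$.
\item[(iii)] If $z_{m-1}\oplus z_m=0$, these two variables may be deleted from $\Zp$.
\item[(iv)] If $m=0$, then $\Zp(\ominus y;y)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0\le i<n$ we have $E(p,\sigma s_i)=E(p,\sigma)R_{s_i}(p\sigma)$. For $i\ge1$, apply Lemma~\ref{normal} to $\sigma_ms_i$.

For $i=0$, take $N=m+n+1$ and $p=(Z,X,X_1^{-1})$, and extend $\sigma_m$ by a fixed point. Then $E(p,\sigma_ms_0)$ is row $v$ of $\Zp K(X_1)$. The first and last entries of $p\sigma_ms_0$ both equal $X_1^{-1}$. By \eqref{fix}, we may multiply $\sigma_ms_0$ on the right by the transposition $(1\ N)$ without changing $E$. The product is
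\[
(N,m+2,\dots,m+n,\bar m,\dots,\bar1,\overline{m+1}).
\]
By Lemma~\ref{normal}, its $E$ is row $v$ of $\Zp(\ominus x_1,x_2,\dots,x_n;y;z,x_1)$.

(ii) For a word $a$, let $\operatorname{inv}(a)$ be its number of inversions, and put
\[
D(a)=(\beta^2t)^{\operatorname{inv}(a)+\sum_{a_i<0}(|a_i|-1)}\,(\beta^2t_0)^{\nu(a)}.
\]
Exchanging two adjacent increasing letters multiplies $D$ by $\beta^2t$. Negating a positive first color $j$ removes $j-1$ inversions, so it multiplies $D$ by $\beta^2t_0$. Viewing $D$ as a diagonal matrix, we get $R_iD=DR_i^{\mathsf T}$ and $KD=DK^{\mathsf T}$. Reflecting the lattice in its northwest--southeast diagonal reverses the order of the vertices, exchanges $x$ with $y$, and reverses $z$. Since $\Zp$ is symmetric in $z$, it follows that
\[
\Zp(x;y;z)\,D=D\,\Zp(y;x;z)^{\mathsf T}.
\]
So (ii) is the transpose of (i).

(iii) The reflection $\tau$ that exchanges $m-1$ with $\bar m$ is conjugate to $s_1$ and fixes the list $(Z,X)$. By \eqref{fix} we may replace $\sigma_m$ by $\tau\sigma_m$, in which $m-1$ and $m$ are unbarred. Now apply Lemma~\ref{normal}.

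(iv) The square lattice is $R_\sigma(Y^{-1},Y^{-1})$, where $\sigma$ is the product of the transpositions $(i\ \,n+i)$. Each of these fixes the list, so \eqref{fix} applies.
\end{proof}

\begin{theorem}\label{main}
The functions $\G_{v,w}$ are well defined, and $\G_{v,w}=\Zp_{v,w}$ for all $v,w\in W_n$. For $v,w\in S_n$, the product $\G^{(0)}_{v,w}\prod_{i,j}(1-tX_iY_j)$ is the biaxial double $(\beta,q)$-Grothendieck polynomial of \cite{FP}.
\end{theorem}

\begin{proof}
Take matrix entries in Lemma~\ref{rec}(i) and (ii). If $ws_i<w$ and $vs_i>v$ respectively, we get
\begin{align*}
s_i^x\Zp_{v,w}&=\big(1+\beta\,\wb_i(x)\big)\Zp_{v,w}+\wb_i(x)\Zp_{v,ws_i},\\
s_i^y\Zp_{v,w}&=\big(1+\beta t_i\wb_i(y)\big)\Zp_{v,w}+\wb_i(y)\Zp_{vs_i,w}.
\end{align*}
These say that $\Zp_{v,ws_i}=\pi_i\Zp_{v,w}$ and $\Zp_{vs_i,w}=\psi_i\Zp_{v,w}$. Starting from Proposition~\ref{seed}, every sequence of steps in Definition~\ref{def} therefore produces the corresponding $\Zp_{v,w}$. Its denominators, listed in Section~\ref{sec3}, remain nonzero under $s_0^x$ and $s_0^y$. For $m=0$ the lattice is that of \cite{FP} with each weight divided by $1-tX_iY_j$, so the last claim follows from the main theorem there.
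\end{proof}

In type $D$, the wall acts on $M_n$ by the constant involution $\iota=-u_0/\beta$. The elements $u_{\hat1}=\iota u_1\iota,u_1,\dots,u_{n-1}$ generate the Hecke algebra of type $D_n$. Its standard basis is $(-\beta)^{-\nu(w)}u_w$ with $\nu(w)$ even, which explains the rescaling in Section~\ref{sec2}. For $s_{\hat1}=s_0s_1s_0$, Lemma~\ref{rec}(i) gives the type $D$ recursion
\begin{equation}\label{typeD}
s_{\hat1}^x\Zp=\Zp\,\iota R_1(X_1X_2)\iota=\Zp\big(1+\wb(X_1X_2)(u_{\hat1}+\beta t)\big).
\end{equation}

\subsection{Specializations at $q=0$}

In this subsection $q=0$, and we fix one of the types $B$, $C$, $D$. Write $h_i(x)=1+xu_i$. Then $R_i(X)=h_i(x)$. On $M_n$, the operator $K(Z)$ equals $h_0(z)$, $h_0(z)^2$ or $\iota$, according to the type. We first prove a Cauchy identity.

\begin{proposition}\label{cauchy}
At $q=0$, for any $c=(c_1,\dots,c_n)$ we have
\[
\Zp(c;y;z)\,\Zp(x;\ominus c;z')=\Zp(x;y;z,z').
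\]
\end{proposition}

\begin{proof}
Since $t=0$, the words with a $+$ among their first $n$ letters span a subspace of $M_N$ that is stable under $K$ and every $R_i$. The quotient is $M_n$, and $R_i$ acts on it as the identity for $i\ge n$. Write $\overline R$ for the operator induced on the quotient. Then $E(p,\sigma\sigma')=E(p,\sigma)\overline R_{\sigma'}(p\sigma)$, and $\Zp$ is the operator induced by the whole lattice.

Take $p=(Z,C,Z',X)$. Let $\sigma$ be $\sigma_m$ followed by a permutation of the positions beyond $n$, chosen so that $p\sigma$ begins with $(C,Z',X)$. Let $\sigma'$ be the element traced out by the whole lattice for $(x;\ominus c;z')$, whose initial list is $(C,Z',X)$. Then $\overline R_{\sigma'}(p\sigma)=\Zp(x;\ominus c;z')$. By Lemma~\ref{normal}, $E(p,\sigma)$ and $E(p,\sigma\sigma')$ are row $v$ of $\Zp(c;y;z)$ and of $\Zp(x;y;z,z')$.
\end{proof}

Kirillov and Naruse \cite[\S5.1]{KN} define the double Grothendieck polynomial $\mathfrak G_w$ of each classical type as the coefficient of the standard basis element indexed by $w$ in
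\[
\mathbf G=\mathbf A(\ominus y)^{-1}\,\mathbf F(z_1)\cdots\mathbf F(z_m)\,\mathbf A(x),\qquad
\mathbf A(x)=\prod_{i=1}^{n-1}h_{n-1}(x_i)\cdots h_i(x_i).
\]
Here, with all arguments equal to $z$, the factor $\mathbf F(z)$ is
\[
h_{n-1}\cdots h_1h_0h_1\cdots h_{n-1},\qquad
h_{n-1}\cdots h_1h_0^2h_1\cdots h_{n-1},\qquad
h_{n-1}\cdots h_2h_1h_{\hat1}h_2\cdots h_{n-1}
\]
in types $B$, $C$, $D$ respectively. By analogy with type $A$, the dual polynomial is $\mathfrak H_w=\sum_{w'\ge w}\beta^{\ell(w')-\ell(w)}\mathfrak G_{w'}$; compare \cite[\S7]{KN}. In the next statement, $w_0$, $\ell$ and the Bruhat order refer to the Weyl group of the chosen type.

\begin{theorem}\label{qzero}
At $q=0$, in each of the types $B$, $C$, $D$, we have $\G_{1,w}=\mathfrak G_w$ and $\G_{w_0w^{-1},\,w_0}=\mathfrak H_w$.
\end{theorem}

\begin{proof}
By Proposition~\ref{cauchy},
\[
\Zp(x;y;z)=\Zp(0;y;\varnothing)\,\Zp(0;0;z_1)\cdots\Zp(0;0;z_m)\,\Zp(x;0;\varnothing).
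\]
Read each lattice row by row, omitting the $R_i$ with $i\ge n$. This gives $\Zp(x;0;\varnothing)=\mathbf A(x)$ and
\[
\Zp(0;0;z)=h_{n-1}(z)\cdots h_1(z)\,K(Z)\,h_1(z)\cdots h_{n-1}(z).
\]
The last product is $\mathbf F(z)$ in types $B$ and $C$. In type $D$ it is $\mathbf F(z)\iota$; these two factors commute, and the factors $\iota$ cancel because $m$ is even. Proposition~\ref{cauchy} and Lemma~\ref{rec}(iv) give $\Zp(0;y;\varnothing)=\mathbf A(\ominus y)^{-1}$. So $\Zp$ is right multiplication by $\mathbf G$, which proves the first formula.

In the standard basis of the chosen type, $u_vu_{w'}=\beta^{\ell(v)+\ell(w')-\ell(v*w')}u_{v*w'}$. Here the Demazure product $v*w'$ is the largest element $vw''$ with $w''\le w'$. Thus $v*w'=w_0$ exactly when $w'\ge v^{-1}w_0$. Taking the coefficient of $u_{w_0}$ in $u_v\mathbf G$ for $v=w_0w^{-1}$ gives the second formula.
\end{proof}

\section{Motivic Segre Classes}\label{sec6}

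Set $\beta=-1$. Let $G$ be $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n}$, with Borel subgroup $B$ and maximal torus $T$. The simple roots are $\alpha_i=\epsilon_{i+1}-\epsilon_i$ for $1\le i<n$, together with $\epsilon_1$, $2\epsilon_1$ or $\epsilon_1+\epsilon_2$ respectively. We work in localized $K_T(G/B)$, with $t$ adjoined. Let $[g]$ be the class of the fixed point indexed by the Weyl group element $g$.

Let $\partial_i$ be the Demazure operator of the $i$th $\mathbb P^1$-fibration, and let $\mathcal L_i$ be its relative cotangent bundle, so that $\mathcal L_i|_g=e^{g\alpha_i}$. Write $MC_w$ for the motivic Chern class of the cell $BwB/B$, with parameter $-t$. We use two known facts.
\begin{itemize}
\item The operators $\mathcal T_i=(1-t\mathcal L_i)\partial_i-1$ satisfy $(\mathcal T_i+1)(\mathcal T_i-t)=0$. We have $MC_1=[1]$, and $MC_{ws_i}=\mathcal T_iMC_w$ whenever $ws_i>w$ \cite[Theorem~1.1]{AMSS}.
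\item The motivic Segre classes $SMC_w$ of the opposite cells form the basis dual to $\{MC_w\}$ under the Euler characteristic pairing \cite[\S7]{MNS}.
\end{itemize}

\begin{theorem}\label{segre}
For all $w$ and $g$ in the Weyl group, the restriction $SMC_w|_g$ is the value of $\G_{1,w}$, of the corresponding type, at
\[
Y_j=e^{\epsilon_j},\qquad X_i=e^{-g\epsilon_i},\qquad Z=\{e^{-\epsilon_j}:\bar\jmath\text{ is an entry of }g\}.
\]
\end{theorem}

\begin{proof}
By duality, $[g]=\sum_wSMC_w|_g\,MC_w$. The identification $u_w\leftrightarrow MC_w$ turns right multiplication by $u_i$ into $\mathcal T_i$. Put $\zeta=e^{-g\alpha_i}$. Localization on $\mathbb P^1$ gives $\partial_i[g]=[g]/(1-\zeta^{-1})+[gs_i]/(1-\zeta)$, and hence
\[
[gs_i]=\frac{(1-t)+(1-\zeta)\mathcal T_i}{1-t\zeta}\,[g]=\big(1+\wb(\zeta)(\mathcal T_i-t)\big)[g].
\]
Let $\Zp|_g$ denote the row $v=1$ of $\Zp$, evaluated as in the statement. By Lemma~\ref{rec}(iv), $\Zp|_1=u_1^{\,0}$, the identity element of the Hecke algebra. By Lemma~\ref{rec}(i) and (iii), the table in Section~\ref{sec2}, and \eqref{typeD}, every simple reflection satisfies
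\[
\Zp|_{gs_i}=\Zp|_g\big(1+\wb(\zeta)(u_i-t)\big).
\]
So $\Zp|_g$ and $[g]$ obey the same recursion with the same initial value. Comparing coefficients proves the theorem.
\end{proof}

\section{Columns of Higher Spin}\label{sec7}

Keep $\beta=-1$, let $\lambda,\mu$ be arbitrary, and take $v=1$. Replace the $y$-columns by any number of columns, the $j$th having two parameters $Y_j$ and $S_j$. Their vertical edges carry sets $I$ of positive colors. The color $i$ enters at the top of column $c_i$, where $c_1<\dots<c_n$, and the other top edges and all bottom edges are empty.

In a column with parameter $S$, let $I_a\in\{0,1\}$ be the multiplicity of the color $a$ in $I$. Put $t^{I_+}=St^{-|I|}$ and $t^{I_{>b}}=\prod_{a>b}t^{I_a}$, where the product includes $a=+$. A color-conserving vertex with bottom $I$, left label $a$ and right label $b$ has weight
\begin{equation}\label{L}
\frac{t^{I_{>b}}}{1-S\zeta}\cdot
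\begin{cases}
1-\zeta t^{I_b},&a=b,\\
1-t^{I_b},&a<b,\\
\zeta(1-t^{I_b}),&a>b.
\end{cases}
\end{equation}

For $S=t^N$ these are the stochastic weights of Borodin and Wheeler \cite[\S1.2]{BW}. In their notation, take quantum parameter $t$, $s^2=t^{-N}$, $x=s/\zeta$ and $I_0=N-\sum_{i\geq1}I_i$, and rename their labels $0<\dots<n$ as $1<\dots<n<+$. By \cite[Chapter~2]{BW}, they satisfy the row Yang--Baxter equation with the $N=1$ weights as $R$-matrix, and those are our bulk weights. That equation is rational in $S$ and holds for all large $N$, so it holds identically.

Let $\eta_j=1$ if $j\in\{c_1,\dots,c_n\}$ and $\eta_j=0$ otherwise. Writing $c=c_{n+1-i}$ in the $i$th factor, define
\[
F^S(p)=\prod_{i=1}^n\Bigg[\frac{1-S_c}{1-S_cp_iY_c}\prod_{j<c}\frac{S_jt^{-\eta_j}(1-p_iY_j)}{1-S_jp_iY_j}\Bigg].
\]
Recall that Kirillov's operators \cite{Kir} act on variables $\xi_1,\dots,\xi_n$ by
\[
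T_i=-\beta+\big(1+(\alpha+\beta+\gamma)\xi_i+\gamma\xi_{i+1}+(\alpha+\gamma)(\beta+\gamma)\xi_i\xi_{i+1}\big)\partial_i^\xi,
\]
where $\partial_i^\xi$ is the ordinary divided difference. The twisted Kirillov polynomials of \cite{BDH} have the form $T_w(\xi_1^{d_1}\cdots\xi_n^{d_n})$ with $d_1>\dots>d_n\ge0$. By homogeneity, setting $\beta=-1$ loses nothing.

\begin{theorem}\label{spin}
The partition function of the modified lattice with left boundary $w_0$ is given by \eqref{seedformula}, with $F(Z;Y)$ replaced by $F^S(Z)$. The other partition functions are determined by $\Zp_{1,ws_i}=\pi_i\Zp_{1,w}$ for $ws_i<w$ and $0\le i<n$.

Now take $m=0$, $\alpha=-t$, all $Y_j=1$, all $S_j=S=\frac{\alpha+\gamma}{\beta+\gamma}$, and $X_i=\frac{1+(\beta+\gamma)\xi_i}{1+(\alpha+\gamma)\xi_i}$. Up to a constant and the factor $\prod_i(1-SX_i)^{-1}$, the partition functions with $w\in S_n$ are then the twisted Kirillov polynomials with $d_i=c_{n+1-i}-1$.
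\end{theorem}

\begin{proof}
The proofs of Proposition~\ref{seed}, Lemma~\ref{normal} and Lemma~\ref{rec}(i) used the $y$-columns only through (P1)--(P3) and the fact that, for $v=1$, the colors leaving them are positive. Property (P1) holds by the Yang--Baxter equation for \eqref{L}. Property (P2) holds because a vertex with no colors has weight $1$. In (P3) the state is still unique: the color $n+1-i$ turns left in row $i$ and crosses every column to its left. By \eqref{L}, its weight is $F^S(p)$. This proves the first part.

For $m=0$, the partition functions with $w\in S_n$ are obtained from $F^S(X)$ by the $\pi_i$ with $i\ge1$. Under the stated substitution,
\[
\xi_i=\frac{X_i-1}{(\beta+\gamma)(1-SX_i)}.
\]
So $F^S(X)$ is a constant times $\prod_i(1-SX_i)^{-1}\xi_i^{d_i}$. The factor $\prod_i(1-SX_i)^{-1}$ is symmetric and commutes with these operators. Using $\alpha=t\beta$, we also find
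\[
\beta\,\frac{X_i-tX_{i+1}}{X_i-X_{i+1}}=\frac{1+(\alpha+\beta+\gamma)\xi_i+\gamma\xi_{i+1}+(\alpha+\gamma)(\beta+\gamma)\xi_i\xi_{i+1}}{\xi_i-\xi_{i+1}}.
\]
The left side is $-1/\wb_i(x)$, so $\pi_i=T_i$.
\end{proof}

The value $\gamma=0$ gives $S=t$, which is the model of Section~\ref{sec3}. The authors of \cite{BDH} remark that they know no quantum group module behind their weights. Theorem~\ref{spin} shows that their polynomials also arise from the Verma module weights of \cite{BW}.

\end{document}
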